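\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rig}{\mathbin{/\!\!/}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}


\title{Moduli of abelian covers of elliptic curves via fractional divisors}
\author{Claude}
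\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pagani's description of the moduli stack of abelian covers of $n$-pointed elliptic curves, and of his results on its birational type and rational Picard group in the totally ramified case. A cover is encoded by a homomorphism to the elliptic curve from one finitely generated abelian group of fractional divisors, and the description follows by splitting this group. We also obtain a closed formula for the number of relations among the boundary divisors. The proofs hold in every characteristic not dividing the degree of the covers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary of the results}
Let $G$ be a finite abelian group, and let $\cM$ be the moduli stack of $G$-covers of smooth $n$-pointed curves of genus $1$, with ramifications $h_1,\ldots,h_n\in G$. The main theorem of Pagani's paper \cite[Theorem 1]{pagani} describes the components of $\cM$, up to a gerbe, as complements of explicit divisors in powers of the universal curve over modular curves. When the $h_j$ generate $G$, he deduces that the moduli space is birational to $M_{1,n}$ and has trivial rational Picard group, and he counts the relations among its boundary divisors \cite[Corollary 2, Theorem 3]{pagani}. We give simpler proofs of all these statements, which are Theorem \ref{main}, Corollary \ref{birat} and Theorem \ref{picard} below. Remark \ref{convention} compares the conventions on gerbes.

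The argument is the following. An elliptic curve $C$ with $n$ points, the first being the origin, amounts to a homomorphism $A\to C$, where $A\subset\Z^n$ is the lattice of vectors with sum zero. A $G$-cover amounts to an extension of this homomorphism to
\begin{equation}\label{lambda}
\Lambda:=\Big\{(\chi,a)\in G^\vee\times\Q^n\ :\ \sum_j a_j=0,\quad a_j\equiv\chi(h_j)\bmod \Z\ \text{ for all } j\Big\}.
\end{equation}
This group is the sum of a finite group and of $\Z^{n-1}$. The finite summand gives the modular curves, and the free summand gives $n-1$ copies of the universal curve. If the $h_j$ generate $G$, then $\Lambda$ is free, and the rational Picard group of the space of homomorphisms is $\Sym^2(\Lambda\otimes\Q)=\Sym^2(A\otimes\Q)$. The divisors $x_i=x_j$ have classes $(e_j-e_i)^2$. These form a basis, so removing the divisors kills the group.

The proof in \cite{pagani} separates the building data of a cover into \'etale and ramified parts, constructs adapted bases of finite abelian groups in an appendix, and eliminates the branch points by induction. The Picard group is then found by a second induction, which starts from the known result for $\cM_{1,n}$ and uses Porteous' formula and a matrix inversion. None of these steps is needed here.

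\subsection{Literature and earlier ideas}
The results are Pagani's, except for the closed formula in Theorem \ref{picard}. We keep two of his ideas: to regard the line bundles of a cover as points of the elliptic curve, and to count relations by comparing two open embeddings of the moduli stack. What we add is the use of $\Lambda$ to solve the equations for the line bundles all at once.

The description of abelian covers by line bundles is due to Pardini \cite{pardini}, and in families to Tonini \cite{tonini}. We include a proof of the form that we need. Indexing eigensheaves by fractional divisors is familiar from the theory of parabolic bundles \cite{biswas}, \cite{borne}. Abelian varieties built from a root lattice and an elliptic curve were studied by Looijenga \cite{looijenga}.

Poma, Talpo and Tonini \cite{ptt} compute integral Picard groups for uniform cyclic covers with unordered branch points, and they note that this does not directly give Pagani's theorem. Nakano \cite[Section 2.1]{nakano} writes down coordinates as in Theorem \ref{main} for cyclic triple covers with four branch points. Chen and Coskun \cite[Section 3.2]{cc} count the components of the divisors $\sum a_jx_j=0$ in $\cM_{1,n}$, and our count in Theorem \ref{picard} is the analogue of theirs.

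\subsection{Further directions}
We do not treat two natural questions. The first is the integral Picard group, which should be sensitive to $\Lambda$ itself and not only to $\Lambda\otimes\Q$. The second is the Picard group of the components that are not totally ramified. There the automorphism $-1$ used in Lemma \ref{sym} need not preserve the level structure, and one has to study the sections of the universal curve over a modular curve.

\subsection{Notation}
The ground field $\Bbbk$ is algebraically closed, and $|G|$ is invertible in it. We choose an injective homomorphism $\omega\colon\frac1{|G|}\Z/\Z\to\Bbbk^*$ and write characters additively, so that $G^\vee=\Hom(G,\Q/\Z)$. A function $s$ on a $G$-scheme has \emph{weight} $\chi$ if $g^*s=\omega(\chi(g))s$ for all $g\in G$.

We fix $n\geq1$ and $h_1,\ldots,h_n\in G$. The order of $h_j$ is $o_j$, the subgroup generated by all the $h_j$ is $R$, and $E:=G/R$. We view $E^\vee$ as the subgroup of $G^\vee$ that annihilates $R$. The case $R=G$ is called \emph{totally ramified}. The standard basis of $\Z^n$ is $e_1,\ldots,e_n$, and $a\cdot x$ stands for $\sum a_jx_j$.

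\section{Moduli spaces of abelian covers of curves}

\subsection{The setting}
In this section $C\to S$ is a family of smooth projective connected curves of any genus, with disjoint sections $x_1,\ldots,x_n$.

\begin{definition}\label{cover}
A \emph{$G$-cover with ramifications $h_1,\ldots,h_n$} is a finite morphism $p\colon\tilde C\to C$, with an action of $G$ on $\tilde C$ over $C$, such that:
\begin{enumerate}
\item away from the $x_j$, it is a $G$-torsor;
\item \'etale locally along $x_j$, it is isomorphic to $G\times^{\langle h_j\rangle}Z$, where
\[
Z=\Spec\cO_C[z]/(z^{o_j}-t),\qquad h_j^*z=\omega(1/o_j)\,z,
\]
and $t$ is a local equation of $x_j$.
\end{enumerate}
\end{definition}

This is the usual notion of an admissible $G$-cover of a smooth pointed curve \cite[Section 4]{acv}, with the tame action of the stabilizer written in a linearizing coordinate. The curve $\tilde C$ may be disconnected. We write $\tilde x_j$ for the $G$-invariant divisor of $\tilde C$ given by $z=0$ on $Z$, so that $p^*x_j=o_j\tilde x_j$.

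\subsection{Covers via fractional divisors}
Take a cover and a pair $v=(\chi,a)\in G^\vee\times\Q^n$ with $a_j\equiv\chi(h_j)\bmod\Z$ for all $j$. Define
\[
L_v:=\text{the part of weight $-\chi$ of }\ p_*\cO_{\tilde C}\Big(\sum_j o_ja_j\,\tilde x_j\Big).
\]
Away from the $x_j$, this is the line bundle associated with a torsor and a character. Along $x_j$, a section is determined by its restriction to $Z$, and restriction identifies $L_v$ with $\cO_C\cdot z^{-o_ja_j}$. Hence $L_v$ is a line bundle, and we have
\begin{equation}\label{mult}
L_v\otimes L_w\cong L_{v+w},\qquad L_{(0,a)}=\cO_C(a\cdot x)\quad\text{for } a\in\Z^n,
\end{equation}
where the isomorphism is the multiplication of functions.

Applying \eqref{mult} to $|G|v$, we find $\deg L_v=\sum a_j$. This is an integer, so every $\chi$ vanishes on $\sum h_j$. Thus there are no covers unless
\begin{equation}\label{sumzero}
h_1+\ldots+h_n=0,
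\end{equation}
\emph{which we assume from now on}. Every character then lifts to the group $\Lambda$ of \eqref{lambda}, and we have an exact sequence
\[
0\to A\to\Lambda\to G^\vee\to0,\qquad A:=\Big\{a\in\Z^n:\sum a_j=0\Big\}.
\]
Take any decomposition $G^\vee=\bigoplus_i\langle\chi_i\rangle$, with $\chi_i$ of order $d_i$, and any lifts $v_i\in\Lambda$ of the $\chi_i$. Put $b_i:=d_iv_i\in A$. Then $\Lambda$ has the presentation
\begin{equation}\label{present}
\Lambda=\langle\, A,\ v_i\ \mid\ d_iv_i=b_i\,\rangle
\end{equation}
as an abelian group. By a \emph{system of roots} on $C$ we mean line bundles $L_i$ with isomorphisms $\phi_i\colon L_i^{\otimes d_i}\to\cO_C(b_i\cdot x)$. By \eqref{mult}, the bundles $L_{v_i}$ of a cover form such a system. The following is a form of Pardini's theorem.

\begin{proposition}\label{roots}
The functor from covers of $C$ to systems of roots on $C$ is an equivalence of groupoids, compatible with base change on $S$.
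\end{proposition}

\begin{proof}
Both notions define stacks on the small \'etale site of $C$, and the functor is a morphism between them. It suffices to check that both are gerbes (objects exist locally, and any two are locally isomorphic), and that the functor is an isomorphism on sheaves of automorphisms.

Systems of roots form a gerbe, because units have $d_i$-th roots \'etale locally. Their automorphism sheaf is $\prod\mu_{d_i}$.

Covers form a gerbe by Definition \ref{cover}, since two choices of $t$ differ locally by the $o_j$-th power of a unit. Their automorphism sheaf is $G$. This is clear for a torsor. Near a point of $x_j$, an equivariant automorphism preserves $Z$ after composition with an element of $G$, because the fiber of $Z$ is a single point. As it commutes with $h_j$, it sends $z$ to $cz$ with $c\in\cO_C$. Then $c^{o_j}t=t$, so $c^{o_j}=1$, and the automorphism is locally an element of $\langle h_j\rangle$.

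Finally, $g\in G$ acts on $L_{v_i}$ through $\omega(-\chi_i(g))$, and this gives an isomorphism $G\to\prod\mu_{d_i}$. Compatibility with base change is seen on the local generators of the $L_v$.
\end{proof}

\section{Moduli spaces of abelian covers of elliptic curves}

From now on $C$ has genus $1$ and origin $x_1$. Abel's theorem \cite[Theorem 2.1.2]{km} identifies the group $C(S)$ with the group of line bundles of relative degree $0$ modulo $\pic(S)$, by $y\mapsto[\cO_C(y-x_1)]$.

Let $\cM$ be the stack of pointed curves $(C,x_1,\ldots,x_n)$ of genus $1$ together with a cover as in Definition \ref{cover}. Its arrows are the $G$-equivariant cartesian diagrams. The group $G$ is central in the automorphism group of every object. For a subgroup $N\subset G$, we write $\cM\rig N$ for the rigidification that removes $N$ from all automorphism groups \cite[Section 5]{acv}. The stack $\cM_{1,n}(BG,(h_1),\ldots,(h_n))$ of \cite{pagani} is $\cM\rig G$.

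For a finitely generated abelian group $M$, let $\cH(M)$ be the stack of pairs $(C,u)$, where $C\to S$ is an elliptic curve and $u\colon M\to C(S)$ is a homomorphism. Thus $\cH(\Z)$ is the universal elliptic curve, $\cH(\Z/d\Z)$ is its $d$-torsion, and
\begin{equation}\label{sum}
\cH(M\oplus M')=\cH(M)\times_{\cM_{1,1}}\cH(M').
\end{equation}
For $v\in M$, we denote by $D_v\subset\cH(M)$ the closed substack $u(v)=0$.

For a subgroup $K\subset E$, the modular curve $\cY_1(K)$ is the locus of pairs $(C,\iota)\in\cH(K^\vee)$ such that $\iota$ is injective on every geometric fiber. It is nonempty exactly when $K$ has rank at most $2$, that is, when $K$ can be generated by two elements. Since $C[|E|]$ is finite \'etale over $S$, the kernel of a homomorphism $E^\vee\to C$ is locally constant on $S$. This kernel is the annihilator $K^\perp$ of a unique subgroup $K$, and $E^\vee/K^\perp=K^\vee$. Therefore
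\begin{equation}\label{level}
\cH(E^\vee)=\coprod_{K\subset E,\ \operatorname{rank}K\leq2}\cY_1(K).
\end{equation}
As in \cite{pagani}, the stack $\cY_1(K)^k_m$ parametrizes an object $(C,\iota)$ of $\cY_1(K)$, disjoint sections $x_1=0,x_2,\ldots,x_m$, and arbitrary sections $y_1,\ldots,y_k$.

\subsection{The geometry of the components}
For a subgroup $K\subset E$, let $G_K\subset G$ be its preimage, so that $G/G_K=E/K$.

\begin{theorem}\label{main}
The stack $\cM$ is the disjoint union of nonempty open and closed substacks $\cM^K$, indexed by the subgroups $K\subset E$ of rank at most $2$. A cover lies in $\cM^K$ when the connected components of $\tilde C$ have stabilizer $G_K$.

Choose $k<n$ of the ramifications that generate $R$, and renumber so that they are the last $k$. Then $\cM^K\rig G$ is isomorphic to the complement in $\cY_1(K)^k_{n-k}$ of the $(n-1)+\ldots+(n-k)$ loci \eqref{loci}, each of pure codimension $1$. More generally, for every subgroup $N\subset G$, the stack $\cM^K\rig N$ is the complement of the preimages of these loci in a $G/N$-banded gerbe over $\cY_1(K)^k_{n-k}$. For $N=G_K$, this gerbe is banded by $E/K$.
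\end{theorem}

By \eqref{sumzero}, any one of the $h_j$ is a redundant generator of $R$. So the theorem applies to every minimal generating subset of the ramifications.

The proof has two steps: we first embed $\cM$ in a gerbe over $\cH(\Lambda)$, and then we split $\Lambda$. On $\cH(\Lambda)$ we put $x_j:=u(e_j-e_1)$. For $i<j$, we let $D_{ij}:=D_{e_j-e_i}$ be the locus $x_i=x_j$.

\begin{proposition}\label{gerbe}
There is a $G$-banded gerbe $\cR\to\cH(\Lambda)$ whose restriction to the complement of $\bigcup_{i<j}D_{ij}$ is $\cM$. The homomorphism attached to a cover is $u(v)=[L_v]$.
\end{proposition}

\begin{proof}
Let $\cR$ be the stack of elliptic curves with sections $x_1=0,x_2,\ldots,x_n$, \emph{not necessarily disjoint}, and a system of roots $(L_i,\phi_i)$. By Proposition \ref{roots}, the locus where the sections are disjoint is $\cM$.

The vectors $e_j-e_1$ with $j\geq2$ are a basis of $A$. So by \eqref{present}, a homomorphism $u\colon\Lambda\to C(S)$ consists of arbitrary sections $x_2,\ldots,x_n$ and of sections $u(v_i)$ with $d_iu(v_i)=b_i\cdot x$. Setting $u(v_i):=[L_i]$ defines the morphism $\cR\to\cH(\Lambda)$. For a cover, we get $u(v)=[L_v]$ for all $v$ by \eqref{mult}.

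By Abel's theorem, a given $u$ comes from a system of roots locally on $S$, and the $L_i$ are locally unique up to isomorphism. Two choices of $\phi_i$ differ by a unit of $\cO_S$, which \'etale locally is a $d_i$-th power. Hence any two lifts of $u$ are locally isomorphic. The automorphism sheaf of a lift is $\prod\mu_{d_i}\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m:=n-k\geq1$, and consider the projection
\[
\rho\colon\Lambda\to\Q^k,\qquad(\chi,a)\mapsto(a_{m+1},\ldots,a_n).
\]
If $\rho(\chi,a)=0$, then $\chi$ vanishes on $h_{m+1},\ldots,h_n$, hence on $R$, and so all the $a_j$ are integers. Thus the kernel of $\rho$ is $E^\vee\oplus\bigoplus_{s=2}^m\Z(e_s-e_1)$. The image is a finitely generated subgroup of $\Q^k$ containing $\Z^k$, so it is free of rank $k$. Lifting a basis of it to $w_1,\ldots,w_k\in\Lambda$, we obtain
\begin{equation}\label{split}
\Lambda=E^\vee\oplus\bigoplus_{s=2}^m\Z(e_s-e_1)\oplus\bigoplus_{s=1}^k\Z w_s.
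\end{equation}
Put $y_s:=u(w_s)$. By \eqref{sum}, \eqref{level} and \eqref{split},
\begin{equation}\label{ambient}
\cH(\Lambda)\setminus\bigcup_{i<j\leq m}D_{ij}\ =\coprod_{K\subset E,\ \operatorname{rank}K\leq2}\cY_1(K)^k_m.
\end{equation}
Let $\cM^K$ be the part of $\cM$ that lies over the term indexed by $K$.

We now write the remaining $D_{ij}$ in these coordinates. For $j>m$, let $(\varepsilon_j,(\alpha_{js}),(\beta_{js}))$ be the components of $e_j-e_1$ in \eqref{split}, so that
\[
x_j=\iota(\varepsilon_j|_K)+\sum_{s=2}^m\alpha_{js}x_s+\sum_{s=1}^k\beta_{js}y_s.
\]
With this substitution, the loci still to be removed are
\begin{equation}\label{loci}
D_{ij}\colon\quad x_i=x_j,\qquad i<j,\quad m<j\leq n.
\end{equation}
There are $(n-1)+\ldots+(n-k)$ of them. For each of these pairs $\rho(e_j-e_i)\neq0$, so some $y_s$ has a nonzero coefficient in $x_j-x_i$. Hence on each geometric fiber $C^k$ of $\cY_1(K)^k_m\to\cY_1(K)^0_m$, the map $x_j-x_i\colon C^k\to C$ is surjective. So $D_{ij}$ is a Cartier divisor that meets every fiber and contains none. In particular $\cM^K$ is nonempty. The description of $\cM^K\rig N$ now follows from Proposition \ref{gerbe}: the required gerbe is the restriction of $\cR\rig N$ to $\cY_1(K)^k_m$.

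It remains to interpret $K$. For a cover over an algebraically closed field, let $G_0\supset R$ be the stabilizer of a connected component of $\tilde C$, so that the set of components is $G/G_0$. For $\chi\in E^\vee$, the line bundle $L_{(\chi,0)}$ has degree $0$. It is therefore trivial if and only if $\tilde C$ has a nonzero regular function of weight $-\chi$. Regular functions are locally constant, so this happens if and only if $\chi$ vanishes on $G_0$. Hence $K=G_0/R$.
\end{proof}

The proof shows that $\cM^K\rig G$ is dense in an abelian scheme over $\cY_1(K)$. So the irreducible components of $\cM^K$ are in bijection with those of $\cY_1(K)$.

\begin{remark}\label{convention}
The $E/K$-banded gerbe in \cite[Theorem 1]{pagani} is the case $N=G_K$, in which one removes only the elements of $G$ that preserve each component of $\tilde C$. If all of $G$ is removed, as \cite[Remark 1]{pagani} prescribes, then no gerbe remains. For instance, when $n=1$ and $K=0$, the stack $\cM^K\rig G$ is $\cM_{1,1}$ for every $G$. Theorem \ref{main} covers both conventions, and they agree in the totally ramified case.
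\end{remark}

\subsection{Birational geometry}
For the rest of the paper we are in the totally ramified case, and we put $\cX:=\cM\rig G$. Now $E=0$, so \eqref{split} gives $\Lambda\cong\Z^{n-1}\cong A$.

\begin{corollary}\label{birat}
The stack $\cX$ is irreducible, and its coarse space is birational to $M_{1,n}$.
\end{corollary}

\begin{proof}
Both $\cX\subset\cH(\Lambda)$ and $\cM_{1,n}\subset\cH(A)$ are nonempty open substacks of the smooth irreducible stack $\cH(\Z^{n-1})$.
\end{proof}

In particular the coarse space has the same Kodaira dimension as $M_{1,n}$, and it is rational whenever $M_{1,n}$ is.

\subsection{The Picard group}
Let $\overline{\cX}$ be any smooth proper Deligne--Mumford stack containing $\cX$ as a dense open substack. The compactification by admissible covers is one such stack \cite[Sections 3--5]{acv}. We write $\tau(q)$ for the number of positive divisors of $q$, and we set
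\[
q_{ij}:=[\,G:\langle h_s: s\neq i,j\rangle\,].
\]

\begin{theorem}\label{picard}
In the totally ramified case, $\pic_\Q(\cX)=0$. The irreducible boundary divisors of $\overline\cX$ span $\pic_\Q(\overline\cX)$, and the space of relations among them has dimension
\[
r=c-\big((n-1)+\ldots+(n-k)\big)=\sum_{1\leq i<j\leq n}\big(\tau(q_{ij})-1\big),
\]
where $c$ is the total number of irreducible components of the loci \eqref{loci}.
\end{theorem}

We use the well-known description of divisor classes on powers of the universal elliptic curve, in a form that does not depend on a basis.

\begin{lemma}\label{sym}
Let $M$ be a free abelian group of finite rank. There is an isomorphism $\pic_\Q(\cH(M))\cong\Sym^2(M\otimes\Q)$ that sends $[D_v]$ to $v^2$ for every nonzero $v\in M$.
\end{lemma}

\begin{proof}
Identify $M$ with the row vectors $\Z^l$, and $\Sym^2(M\otimes\Q)$ with the rational symmetric matrices, by $v^2\mapsto v^tv$. Let $C^l$ be the geometric generic fiber of $\cH(M)\to\cM_{1,1}$. The $j$-invariant of $C$ is transcendental, so $\End(C)=\Z$ in every characteristic \cite[\S22]{mumford}. We identify $C^l$ with its dual by the product polarization.

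Restricting a line bundle $L$ on $\cH(M)$ to $C^l$ gives the homomorphism $\varphi_L\colon y\mapsto t_y^*L\otimes L^{-1}$, where $t_y$ is the translation by $y$. It is symmetric and additive in $L$ \cite[\S\S8, 20]{mumford}, so $L\mapsto\varphi_L$ is a homomorphism to the integral symmetric matrices. The divisor $D_v$ restricts to the pull-back of the origin under $v\colon C^l\to C$, so its matrix is $v^tv$. These matrices span, which proves surjectivity.

Suppose that $\varphi_L=0$. Then $(-1)^*L\cong L^{-1}$ on $C^l$ \cite[\S8]{mumford}. On the other hand, the automorphism $-1$ of $C$ is a natural isomorphism $(C,u)\cong(C,-u)$ in $\cH(M)$, so $(-1)^*L\cong L$ on $C^l$. Thus $L^{\otimes2}$ is trivial on the generic fiber. By the seesaw theorem \cite[\S5]{mumford}, it is trivial on all fibers and is pulled back from $\cM_{1,1}$. Since $\pic(\cM_{1,1})=\Z/12\Z$ over any field \cite{fo}, the bundle $L$ is torsion.
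\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
Let $\cW$ be either $\overline\cX$ or $\cH(\Lambda)$. It is smooth and irreducible, and its units are constant: $\overline\cX$ is proper, and $\Gamma(\cH(\Lambda),\cO)=\Gamma(\cM_{1,1},\cO)$ is the polynomial ring in the $j$-invariant. If $\partial\cW$ is the set of prime divisors of $\cW$ disjoint from $\cX$, the exact sequence of divisors is
\begin{equation}\label{excision}
0\to\big(\cO(\cX)^*/\Bbbk^*\big)\otimes\Q\to\Q^{\partial\cW}\to\pic_\Q(\cW)\to\pic_\Q(\cX)\to0.
\end{equation}

Take $\cW=\cH(\Lambda)$. The vectors $X_j:=e_j-e_1$, for $j\geq2$, are a basis of $\Lambda\otimes\Q$. By Lemma \ref{sym}, the classes $[D_{ij}]$ are the $X_j^2$ and the $(X_j-X_i)^2$, so they are a basis of $\pic_\Q(\cW)$. Hence $\pic_\Q(\cX)=0$.

Two different $D_{ij}$ have no common component: their vectors $e_j-e_i$ are linearly independent, so they meet in codimension $2$ in each fiber over $\cM_{1,1}$. If $c_{ij}$ is the number of components of $D_{ij}$, the first term of \eqref{excision} therefore has dimension $\sum_{i<j}(c_{ij}-1)$. Now take $\cW=\overline\cX$. The sequence shows that the boundary divisors span, and that
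\begin{equation}\label{count}
r=\sum_{i<j}(c_{ij}-1).
\end{equation}

For $j\leq n-k$, the locus $D_{ij}$ is a diagonal or a zero section in the coordinates \eqref{split}, so $c_{ij}=1$. Removing these loci, as in \eqref{ambient}, removes no component of the others. So \eqref{count} is the first formula of the theorem.

For the second formula, write $e_j-e_i=qw$, with $q\geq1$ and $w$ primitive in $\Lambda$. Then $\Z w$ consists of the $(\chi,a)\in\Lambda$ with $a_s=0$ for $s\neq i,j$. The map $\Z w\to G^\vee$ has kernel $\Z(e_j-e_i)$, and by \eqref{sumzero} its image is the annihilator of $\langle h_s:s\neq i,j\rangle$. Hence $q=q_{ij}$, which divides $|G|$. It follows that
\[
D_{ij}=\cH(\Lambda/\Z qw)\cong\cH(\Z/q\Z\oplus\Z^{n-2})
\]
is an abelian scheme over $\cH(\Z/q\Z)=\coprod_{d\mid q}\cY_1(d)$. Here $\cY_1(d)$ parametrizes elliptic curves with a point of exact order $d$, and it is irreducible when $d$ is invertible in $\Bbbk$ \cite[IV.5]{dr}. So $c_{ij}=\tau(q_{ij})$.
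\end{proof}

\begin{remark}
The argument in \cite{pagani} takes as known that the divisors $x_i=x_j$ are a basis of $\pic_\Q(\cH(A))$. If one grants this, Lemma \ref{sym} can be omitted. Indeed, the restriction map $f\colon\cH(\Lambda)\to\cH(A)$ is finite, \'etale and surjective, so $f^*$ is injective on $\pic_\Q$ by taking norms. The two stacks are abstractly isomorphic, so $f^*$ is bijective. It carries the given basis to the classes $[D_{ij}]$.
\end{remark}

\begin{remark}
The component count in \cite[Corollary 1]{pagani} is stated with Euler's function. Its proof counts divisors, as does \cite[Section 3.2]{cc}, and this is the count that agrees with Theorem \ref{picard}.
\end{remark}

\begin{example}
Let $G=\Z/6\Z$ and $(h_1,h_2,h_3)=(1,2,3)$, and take $k=2$. Then $\rho(\Lambda)=\frac13\Z\oplus\frac12\Z$, so $x_2=3y_1$ and $x_3=2y_2$. The stack $\cX$ parametrizes triples $(C,y_1,y_2)$ such that $0$, $3y_1$ and $2y_2$ are distinct. We have $(q_{12},q_{13},q_{23})=(3,2,1)$, hence $r=2$.
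\end{example}

\section{Moduli spaces of admissible bielliptic curves}

Bielliptic curves of genus $g\geq2$ correspond to $G=\Z/2\Z$, with exactly $2g-2$ of the $h_j$ different from $0$.

\begin{corollary}
For $g>2$, the boundary divisors are a basis of the rational Picard group of the stack of admissible bielliptic curves of genus $g$, with ordered branch points and any number of further markings on the quotient. For $g=2$, they span this group and satisfy exactly one relation.
\end{corollary}

\begin{proof}
We have $q_{ij}=1$ unless $x_i$ and $x_j$ are the only branch points. This happens for no pair if $g>2$, and for one pair if $g=2$, in which case $q_{ij}=2$. Now apply Theorem \ref{picard}.
\end{proof}

For $g>2$ the boundary divisors are also a basis when the branch points are unordered. Indeed, the rational Picard group of the quotient by $\mathfrak S_{2g-2}$ is the invariant part, and its boundary divisors correspond to the orbits of boundary divisors.

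\end{document}
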